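\documentclass[prb,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf \Xi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Lattice dynamics of amorphous materials at a cost independent of system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the viscoelastic modulus of nonaffine lattice dynamics can be computed at a cost that does not grow with the number of atoms $N$, and we determine how many atoms such a calculation must inspect. We first replace the stochastic Kernel Polynomial Method (KPM) by one deterministic recursion. It allows arbitrary masses, unstable modes and friction that is not proportional to the mass. It gives all frequencies above a chosen $\omega_0$ with an exponentially small error, after a number of steps set by an explicit attenuation length $\ell(\omega_0)$. Running it on random patches gives an unbiased estimate of the modulus. An accuracy $\varepsilon$, in units of the local nonaffine stress, then requires inspecting $O(\ell^3\log^3\ell/\varepsilon^2)$ atoms of any finite-range configuration. Finally, we prove that for every $\alpha>0$ any classical algorithm must inspect at least a constant times $\ell^{3-\alpha}/\varepsilon^2$ atoms in the worst case. Both exponents are therefore optimal.
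\end{abstract}

\maketitle

\section{Introduction}

The elastic constants of a centrosymmetric crystal follow from the affine theory of Born and Huang~\cite{Born}. In a glass, an affine strain leaves a net force on every atom, and the ensuing relaxation softens the material. Nonaffine lattice dynamics (NALD) expresses this softening through the Hessian of a single configuration~\cite{Lemaitre,Palyulin}. Kriuchevskyi \emph{et al.}~\cite{Source} extended NALD to several masses and replaced direct diagonalization by the KPM~\cite{Weisse}, which reduced the cost from nearly $N^3$ to $N$. NALD has since been applied to atomistic polymers over wide frequency ranges~\cite{Vaibhav,Singh}, and Chebyshev expansions remain a standard tool for large Hessians~\cite{Lerner,Drabold}.

Three obstacles remain. First, the method of Ref.~\onlinecite{Source} needs $10^3$ to $10^4$ random vectors. Second, it needs friction proportional to the mass, which excludes even equal drag coefficients on unequal masses. Third, its cost grows with $N$, although the modulus is intensive.

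The first obstacle has a classical remedy, a Lanczos recursion started from the force field~\cite{Haydock,Golub}. For the second, there are Krylov projections of second-order systems~\cite{Bai} and Faber expansions of nonsymmetric operators~\cite{Huisinga}. We know of no result for them that attains the Chebyshev rate at all frequencies for general friction and an indefinite Hessian. For the third, local sampling is known for sparse matrices~\cite{Andoni,Gharibian}. The closest work is that of Sakamoto and Fujii~\cite{Sakamoto}, who estimate inner products involving polynomials of a geometrically local matrix in a time polynomial in the degree. Their hardness results are complexity-theoretic and do not fix the exponent of that polynomial. Mourrat~\cite{Mourrat} obtained optimal costs for homogenized coefficients, but for statistically homogeneous, uniformly elliptic media.

Here we remove all three obstacles without any statistical assumption on the configuration. We also prove an unconditional lower bound which matches the number of atoms that the method inspects. The work is analytical, and no simulations are reported.

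\section{Nonaffine response with general friction}

We use the equation of motion of Ref.~\onlinecite{Source},
\begin{equation}
\mathbf M\ddot{\mathbf r}+\bC\dot{\mathbf r}+\bH\mathbf r=\bX\gamma ,
\end{equation}
where $\bX$ is the affine force field and $\gamma$ the strain. From now on $\bH$, $\bC$ and $\bX$ stand for $\mathbf M^{-1/2}\bH\mathbf M^{-1/2}$, $\mathbf M^{-1/2}\bC\mathbf M^{-1/2}$ and $\mathbf M^{-1/2}\bX$, which absorbs the masses. The complex shear modulus is
\begin{align}
G^*(\omega)&=G_{\rm A}-\frac1V\,\bX^T\bu(\omega),\label{G}\\
\bu(\omega)&=(-\omega^2+i\omega\bC+\bH)^{-1}\bX .
\end{align}
The affine modulus $G_{\rm A}$ is a sum of explicit local terms, so we concentrate on the nonaffine part.

If $\bC$ is a multiple of the identity, Eq.~\eqref{G} is the mode sum of Ref.~\onlinecite{Source}. There its moments are estimated by $(\bu_0\cdot\mathbf a)(\bu_0\cdot\mathbf b)$, where $\mathbf a=\bX$, $\mathbf b$ is a Chebyshev polynomial of the Hessian applied to $\bX$, and $\bu_0$ is random. For Gaussian $\bu_0$ of covariance $1/3N$, Wick's theorem gives the variance $[|\mathbf a|^2|\mathbf b|^2+(\mathbf a\cdot\mathbf b)^2]/(3N)^2$. This is at least twice the squared mean, so that estimator does not self-average at any $N$. For general $\bC$ the modes do not decouple, and we work directly with Eq.~\eqref{G}.

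\section{Model details}
\label{sec:model}

The matrices are real and symmetric, with known bounds
\begin{equation}
-\lambda_-\le\bH\le\lambda_+,\qquad 0<\nu\le\bC\le\nu_+ ,
\end{equation}
where $\lambda_\pm\ge0$. They need not commute. Instantaneous normal modes (INMs) with negative eigenvalue are allowed through $\lambda_->0$.

Both matrices couple only neighbouring atoms, and each atom counts as its own neighbour. At most $zk^3$ atoms lie within $k\ge1$ neighbour steps of any atom. This holds for any cutoff potential at bounded density.

We split the affine force as $\bX=\sum_i\bX^{(i)}$, where $\bX^{(i)}$ is supported on the neighbours of atom $i$ and $\|\bX^{(i)}\|\le\xi$. For example, $\bX^{(i)}$ may collect the bonds assigned to $i$. The local nonaffine stress $t_i$ and its mean $\bar t$ are
\begin{equation}
t_i=\bX^{(i)T}\bu,\qquad \bar t=\frac1N\sum_it_i ,
\end{equation}
so that $G^*=G_{\rm A}-(N/V)\bar t$. To \emph{inspect} atom $i$ is to read its rows of $\bH$ and $\bC$, its components of $\bX$, and $\bX^{(i)}$. Operation counts refer to exact arithmetic.

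The cost is controlled by
\begin{gather}
x(\omega)=\sqrt{-\lambda_--\omega^2+i\nu\omega},\qquad g=\re x>0,\\
\Omega=2\big(\sqrt{\lambda_++\lambda_-}+\nu_+\big),\qquad \ell(\omega)=\Omega/g(\omega).
\end{gather}
We call $\ell$ the attenuation length; it is measured in neighbour steps. Eliminating $\im x$ gives $\omega^2=4g^2(g^2+\lambda_-)/(\nu^2-4g^2)$. Hence $g$ increases with $\omega$, $g<\nu/2$ and $\ell>4$. At low frequency, $\ell\simeq\Omega\sqrt{2/(\nu\omega)}$ if $\lambda_-=0$, and $\ell\simeq2\Omega\sqrt{\lambda_-}/(\nu\omega)$ otherwise.

\section{Conformal polynomial method to compute the response}

Fix the lowest frequency of interest $\omega_0>0$, and write $\ell=\ell(\omega_0)$ and $\eta=g(\omega_0)/2$. We continue $i\omega$ to the function
\begin{equation}
s(x)=-\frac\nu2+x\sqrt{1+\frac{b^2}{x^2}},\qquad b^2=\lambda_-+\frac{\nu^2}4 .
\end{equation}
Since $s^2+\nu s=x^2+\lambda_-$, the matrix to be inverted becomes
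\begin{equation}
\bP(x)=s^2+s\bC+\bH=x^2+(\bH+\lambda_-)+s(\bC-\nu).\label{P}
\end{equation}
The purpose of this variable is to move the overdamped and unstable poles, which crowd around $\omega=0$, out of the right half-plane. Appendix~\ref{app:res} shows that $\bP^{-1}$ is bounded outside the half-disc
\begin{equation}
E=\{\re x\le\eta,\ |x-\eta|\le\rho\},\qquad\rho=\Omega+\eta .
\end{equation}
The unit disc is mapped conformally onto the exterior of $E$ by
\begin{equation}
\chi(\zeta)=\eta+i\rho\,\frac{1+w}{1-w},\quad
w=\Big(\frac{1-e^{i\pi/3}\zeta}{1-e^{-i\pi/3}\zeta}\Big)^{3/2},\label{map}
\end{equation}
with $w(0)=1$. Define real numbers $p_j$ and $q_j$ by
\begin{equation}
\zeta^2\chi^2=\sum_{j\ge0}p_j\zeta^j,\qquad \zeta^2s(\chi)=\sum_{j\ge1}q_j\zeta^j .
\end{equation}
They depend only on the bounds and on $\omega_0$. Starting from $\bv_0=\bX/p_0$ and $\bv_{-1}=0$, we compute
\begin{align}
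p_0\bv_k={}&-(\bH+\lambda_-)\bv_{k-2}-\sum_{j=1}^kp_j\bv_{k-j}\notag\\
&-(\bC-\nu)\sum_{j=1}^kq_j\bv_{k-j}.\label{rec}
\end{align}
With $\zeta(\omega)=\chi^{-1}(x(\omega))$, the approximation is
\begin{equation}
\bu_K(\omega)=\sum_{k<K}\bv_k\,\zeta(\omega)^{k+2},\quad
G_K^*=G_{\rm A}-\frac{\bX^T\bu_K}V .
\end{equation}
Expanding a resolvent in a conformal variable is the idea behind Faber series~\cite{Huisinga} and convolution quadrature~\cite{Lubich}. What is specific here is the variable $x$ and the resulting rate.

\medskip\noindent\textbf{Result 1.} \emph{For all $K\ge1$ and all $\omega\ge\omega_0$,}
\begin{align}
\|\bu-\bu_K\|&\le16\ell^3e^{-K/(4\ell)}\,\|\bX\|/\Omega^2,\label{uerr}\\
|G^*-G^*_K|&\le16\ell^3e^{-K/(4\ell)}\,\|\bX\|^2/(V\Omega^2).\label{Gerr}
\end{align}

The proof is in Appendix~\ref{app:rec}. The factor $\|\bX\|^2/V$ is intensive, and the $K$ real moments $\bX^T\bv_k$ give the whole spectrum. Each step takes one product with $\bH$ and one with $\bC$. With fast online convolution~\cite{Hairer}, the recursion takes $O(NK(z+\log^2K))$ operations and stores $O(K)$ vectors.

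For proportional friction, the Chebyshev series of the resolvent decays at the rate $2g/\sqrt{\lambda_+}$ per term at low frequency. General friction therefore costs only a constant factor in the number of products, as long as $\nu_+^2$ and $\lambda_-$ are at most of order $\lambda_+$. For a stable solid with a bounded mean-square static displacement, $K=O(\varepsilon^{-1/2}\log\varepsilon^{-1})$ steps give accuracy $\varepsilon$ all the way down to $\omega=0$ (Appendix~\ref{app:rec}).

\section{Local sampling of the modulus}

Equation~\eqref{rec} moves information by at most one neighbour step per iteration. A local stress can thus be computed from a patch, as in Ref.~\onlinecite{Sakamoto}. The number of patches depends on a known bound $S$ such that
\begin{equation}
\frac1N\sum_i|t_i(\omega)|^2\le S^2\label{S}
\end{equation}
at the frequencies of interest. Appendix~\ref{app:sam} gives two such bounds. For every configuration one may take
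\begin{equation}
S=z\xi^2/(\nu\omega_0).\label{Sgen}
\end{equation}
A much better one holds for unstressed networks, whose energy is a sum of squares $\frac12\sum_i|\mathbf B_i\mathbf r-\gamma\mathbf e_i|^2$ of local terms. There $\bX^{(i)}=\mathbf B_i^T\mathbf e_i$, and if $|\mathbf e_i|\le e$ one may take
\begin{equation}
S=\sqrt2\,e^2\qquad(\omega\le\nu).\label{Snet}
\end{equation}
This is on the scale of the affine modulus per atom. It does not diverge as $\omega\to0$, however close the network is to losing rigidity. At fixed absolute accuracy it saves a factor of order $\ell^4$ in patches over Eq.~\eqref{Sgen}, which uses only the norm of the resolvent.

Set
\begin{equation}
Y=\max\Big(1,\frac{16z\xi^2\ell^3}{\Omega^2S}\Big),\qquad K_0=\lceil4\ell\ln(4Y)\rceil .
\end{equation}
Draw an atom $i$ uniformly, and independently an integer $J\ge1$ with $\Pr(J\ge j)=2^{1-j}$. Run $JK_0$ steps of Eq.~\eqref{rec} on the atoms within $JK_0$ neighbour steps of $i$. This yields $t_i^{(j)}=\bX^{(i)T}\bu_{jK_0}$ for $j\le J$. With $t_i^{(0)}=0$, form
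\begin{equation}
Z(\omega)=\sum_{j=1}^J2^{j-1}\big(t_i^{(j)}-t_i^{(j-1)}\big).\label{Z}
\end{equation}
The random truncation is the debiasing device of Rhee and Glynn~\cite{Rhee}.

\medskip\noindent\textbf{Result 2.} \emph{Let $0<\varepsilon\le1$. The average of $\lceil4/\varepsilon^2\rceil$ independent copies of $Z$ is an unbiased estimate of $\bar t(\omega)$ for all $\omega\ge\omega_0$. Its root-mean-square error is at most $\varepsilon S$ wherever Eq.~\eqref{S} holds. On average the calculation inspects at most $130zK_0^3/\varepsilon^2$ atoms and, for fixed $z$, takes $O(K_0^4\log^2K_0/\varepsilon^2)$ operations.}

\medskip
The proof is in Appendix~\ref{app:sam}. The same patches serve all frequencies, and neither cost involves $N$. For fixed material parameters, $K_0=O(\ell\log\ell)$ with either choice of $S$.

\section{Performance and comparison with the best possible method}

It is natural to ask whether whole patches are needed. A cleverer method might follow a few paths through each patch, or share information between patches. The next result rules this out, up to a factor $\ell^{o(1)}$.

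We take unit masses on a cubic lattice, $\bC=\nu=\nu_+=1$ and $z=27$, and consider two classes:
\begin{itemize}
\item[(a)] unstressed networks with $\lambda_-=0$, $\lambda_+=4$, $e=1$ and $S$ from Eq.~\eqref{Snet};
\item[(b)] systems with INMs, with $\lambda_\pm=2$, $\xi=1$ and $S$ from Eq.~\eqref{Sgen}.
\end{itemize}

\noindent\textbf{Result 3.} \emph{For every $\alpha>0$ there are positive constants $c_\alpha$, $A_\alpha$, $\varepsilon_\alpha$, $\omega_\alpha$ with the following property. Let $\omega_0<\omega_\alpha$, $\varepsilon<\varepsilon_\alpha$ and $N\ge A_\alpha\ell^3/\varepsilon^2$. Suppose that a classical algorithm, possibly adaptive and randomized, returns $\bar t(\omega_0)$ to within $\varepsilon S$ with probability at least $2/3$ on every $N$-atom system of class (a). Then on some such system the expected number of atoms it inspects is at least}
\begin{equation}
c_\alpha\,\ell^{3-\alpha}/\varepsilon^2 .
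\end{equation}
\emph{The same holds for class (b).}

\medskip
The proof is in Appendices~\ref{app:net} and~\ref{app:count}. It builds a block of about $\ell^3$ atoms whose response equals a quantity known to be hard to estimate, the Forrelation of Aaronson and Ambainis~\cite{AA,Bansal}. Encoding a circuit in a matrix goes back to Feynman~\cite{Feynman}, and Montanaro and Shao~\cite{Montanaro} used Forrelation in this way for sparse matrices without geometry. Here the circuit has to fit in one attenuation volume. Its cross-section supplies a factor $\ell^{2-\alpha}$, and spreading each input sign along its length supplies another factor $\ell$.

By Chebyshev's inequality, Result 2 with $\varepsilon/2$ solves the same task. The worst-case number of atoms that must be inspected in a large sample is therefore $\ell^{3+o(1)}/\varepsilon^2$. Table~\ref{tab} compares the costs.

\begin{table}[t]
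\caption{Cost of the nonaffine modulus, without logarithmic factors. The degrees of the polynomial methods are taken to be of order $\ell$, and $R$ is the number of random vectors.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Method&Friction&Operations&Atoms\\\hline
Diagonalization&$\propto\mathbf M$&$N^3$&$N$\\
KPM~\cite{Source}&$\propto\mathbf M$&$N\ell R$&$N$\\
Lanczos~\cite{Haydock}&$\propto\mathbf M$&$N\ell$&$N$\\
Result 1&general&$N\ell$&$N$\\
Result 2&general&$\ell^4/\varepsilon^2$&$\ell^3/\varepsilon^2$\\
Lower bound&&$\ell^{3-\alpha}/\varepsilon^2$&$\ell^{3-\alpha}/\varepsilon^2$
\end{tabular}
\end{ruledtabular}
\end{table}

The comparison has limits. Sampling overtakes the full recursion only for $N\gtrsim\ell^3/\varepsilon^2$, which is very large at low frequency. Below that size the gain comes from Result 1, and for proportional friction the Lanczos method has better constants and needs less memory. The hard systems of Result 3 are harmonic networks in the sense of Sec.~\ref{sec:model}; we do not claim that they arise from pair potentials. Finally, a factor of about $\ell$ remains between the upper and lower bounds on the number of operations.

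\section{Conclusions}

We have given a method for NALD whose cost does not depend on the number of atoms. It rests on a deterministic recursion with an explicit error bound, valid for arbitrary masses, unstable modes and any finite-range positive friction matrix. The work is set by the attenuation length and the accuracy: $\ell^{3+o(1)}/\varepsilon^2$ inspected atoms are sufficient and, in the worst case, necessary. Reading substantially fewer atoms is possible only by using further properties of a particular material, such as statistical homogeneity.

\appendix

\section{Bound on the resolvent}
\label{app:res}

We show that $\|\bP(x)^{-1}\|\le\eta^{-2}$ outside $E$. Locating poles through the numerical range is standard~\cite{Veselic}.

The definitions give $b\le\Omega/2$, $\nu/2\le\Omega/4$ and $\eta\le\Omega/8$. The function $\sigma=s+\nu/2$ is analytic off the segment $[-ib,ib]$, which lies in $E$, and satisfies $\sigma^2=x^2+b^2$. For $\re x>0$, $\sigma^2$ avoids $(-\infty,0]$, so $\re\sigma>0$ by continuity from large real $x$. In particular $s(x(\omega))=i\omega$. A point outside $E$ has $\re x>\eta$ or $|x|>\Omega$.

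Let $\re x>\eta$. For a complex unit vector $\mathbf y$, Eq.~\eqref{P} gives
\begin{equation}
\mathbf y^\dagger\bP\mathbf y=x^2+h+sd,\qquad h,d\ge0 .
\end{equation}
Since $\im x^2=2\re\sigma\,\im s$, the numbers $\im x^2$ and $\im s$ have the same sign. Hence $|\im\mathbf y^\dagger\bP\mathbf y|\ge|\im x^2|$. If $\re x^2\le0$, then $|\im x|\ge\re x$, so $|\im x^2|\ge2\eta^2$. If $\re x^2>0$, then $(\re\sigma)^2\ge\re\sigma^2>\nu^2/4$, so $\re s>0$. In that case also $\re\mathbf y^\dagger\bP\mathbf y\ge\re x^2$, and $|\mathbf y^\dagger\bP\mathbf y|\ge|x|^2\ge\eta^2$. Either way $\|\bP\mathbf y\|\ge\eta^2$.

Let $|x|>\Omega$. Then $|s|\le(\frac14+\frac{\sqrt5}2)|x|\le\frac32|x|$ and $\sqrt{\lambda_++\lambda_-}\le|x|/2$, so
\begin{equation}
\|\bP-x^2\|\le\lambda_++\lambda_-+\tfrac32|x|\nu_+\le\tfrac34|x|\Omega\le\tfrac34|x|^2 .
\end{equation}
Therefore $\|\bP^{-1}\|\le4/|x|^2\le\eta^{-2}$.

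\section{Derivation and convergence of the recursion}
\label{app:rec}

The fraction inside $w$ in Eq.~\eqref{map} maps the unit disc onto the half-plane $-2\pi/3<\arg<\pi/3$. Thus $w$ covers the sector $-\pi<\arg w<\pi/2$ once. The inverse relation is $w=(x-\eta-i\rho)/(x-\eta+i\rho)$, which sends $E$ to the complementary quadrant $\re w\le0\le\im w$. So $\chi$ is the required map. It has real Laurent coefficients and a single pole,
\begin{equation}
\chi(\zeta)=\frac c\zeta+O(1),\qquad c=\frac{4\rho}{3\sqrt3}\le\frac{\sqrt3}2\,\Omega .
\end{equation}

By Appendix~\ref{app:res}, $\bP(\chi(\zeta))^{-1}\bX$ is analytic in the disc, is $O(\zeta^2)$ at the origin, and has norm at most $\|\bX\|/\eta^2$. Write it as $\sum_{k\ge0}\bv_k\zeta^{k+2}$. Comparing coefficients in $(\zeta^2\bP)\sum_k\bv_k\zeta^k=\bX$ gives Eq.~\eqref{rec}, with $p_0=c^2$. Cauchy's estimate gives
\begin{equation}
\|\bv_k\|\le\|\bX\|/\eta^2=4\ell^2\|\bX\|/\Omega^2 .
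\end{equation}

It remains to bound $|\zeta(\omega)|$. The function $\re[\chi-\eta-c(\zeta^{-1}-\zeta)]$ is harmonic in the disc and continuous up to the boundary. On the boundary it equals $\re\chi-\eta\le0$. By the maximum principle,
\begin{equation}
\re\chi(\zeta)-\eta\le2c\sinh\vartheta,\qquad|\zeta|=e^{-\vartheta}.
\end{equation}
For $\omega\ge\omega_0$ we have $\re x(\omega)\ge2\eta$. Hence $\sinh\vartheta\ge\eta/(2c)\ge1/(2\sqrt3\,\ell)$, and $\vartheta\ge1/(4\ell)$ because $\ell>4$. Then
\begin{equation}
\sum_{k\ge K}|\zeta|^{k+2}\le e^{-K\vartheta}/\vartheta\le4\ell\,e^{-K/(4\ell)} .
\end{equation}
This proves Eq.~\eqref{uerr}, and Eq.~\eqref{Gerr} follows by the Cauchy--Schwarz inequality.

We now turn to the static limit. At a real frequency, $\im\mathbf y^\dagger\bP\mathbf y\ge\nu\omega$ for unit $\mathbf y$, so
\begin{equation}
\|\bP^{-1}\|\le1/(\nu\omega).\label{real}
\end{equation}
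Suppose that $\lambda_-=0$ and $\bX=\bH\bu_{\rm st}$, and let $\omega\le\nu$. With $\mathbf F=i\omega\bC-\omega^2$ we have $\|\mathbf F\|\le2\nu_+\omega$ and $\bu=\bu_{\rm st}-\bP^{-1}\mathbf F\bu_{\rm st}$. Thus $\|\bu\|\le3(\nu_+/\nu)\|\bu_{\rm st}\|$. Since $\bX^T(\bu-\bu_{\rm st})=-\bu_{\rm st}^T\mathbf F\bu$,
\begin{equation}
|G^*(\omega)-G^*(0)|\le6\nu_+^2\,\omega\,\|\bu_{\rm st}\|^2/(\nu V).
\end{equation}
We may therefore choose $\omega_0\propto\varepsilon$ and use $G_K^*(\omega_0)$ at all lower frequencies. Then $\ell=O(\varepsilon^{-1/2})$.

\section{Error and cost of local sampling}
\label{app:sam}

Every atom lies in at most $z$ of the supports of the $\bX^{(i)}$. Hence, for any vector $\mathbf y$,
\begin{equation}
\sum_i|\bX^{(i)T}\mathbf y|^2\le z\xi^2\|\mathbf y\|^2,\qquad\|\bX\|^2\le z\xi^2N.\label{ov}
\end{equation}
Together with Eq.~\eqref{real}, this proves Eq.~\eqref{Sgen}.

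For an unstressed network, let $h=\bu^\dagger\bH\bu=\sum_i|\mathbf B_i\bu|^2$. From $\bu^\dagger\bX=h-\omega^2\|\bu\|^2+i\omega\bu^\dagger\bC\bu$ we obtain, for $\omega\le\nu$,
\begin{equation}
h\le\re\bu^\dagger\bX+\frac\omega\nu\im\bu^\dagger\bX\le\sqrt2\,|\bu^\dagger\bX|\le e\sqrt{2Nh}.
\end{equation}
Thus $h\le2Ne^2$. Since $t_i=\mathbf e_i^T\mathbf B_i\bu$, we get $\sum_i|t_i|^2\le e^2h\le2Ne^4$, which is Eq.~\eqref{Snet}.

Next, restrict Eq.~\eqref{rec} to the atoms within $K$ steps of $i$. By induction on $k$, the restricted $\bv_k$ is exact within $K-k$ steps of $i$. For $k<K$ this includes all neighbours of $i$. The patch therefore gives each $t_i^{(j)}$ with $j\le J$ exactly.

Let $\|\cdot\|_2$ denote the root mean square over $i$ and $J$. Equations~\eqref{uerr} and~\eqref{ov} give, for $j\ge1$,
\begin{equation}
\|t_i-t_i^{(j)}\|_2\le SY(4Y)^{-j}\le4^{-j}S .
\end{equation}
The $j$th term of Eq.~\eqref{Z} is present with probability $2^{1-j}$. The expectation of $Z$ is thus an absolutely convergent telescoping series with sum $\bar t$. Where Eq.~\eqref{S} holds, $\|t_i^{(j)}-t_i^{(j-1)}\|_2\le5S\,4^{-j}$ for all $j\ge1$. The triangle inequality gives
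\begin{equation}
\|Z\|_2\le5S\sum_{j\ge1}2^{(j-1)/2}\,4^{-j}<2S .
\end{equation}
Averaging $\lceil4/\varepsilon^2\rceil\le5/\varepsilon^2$ copies leaves an error of at most $\varepsilon S$.

A patch contains at most $z(JK_0)^3$ atoms, and the mean of $J^3$ is $26$. The recursion on it takes $O((JK_0)^4\log^2(JK_0))$ operations, and all moments of $J$ are finite. This proves Result 2.

\section{Networks whose response is hard to estimate}
\label{app:net}

Fix an integer $k\ge2$ with $k>2/\alpha$. Below, $\asymp$ denotes equality up to positive factors that depend only on $k$, and $\omega=\omega_0$ is small.

Let $L\ge2$ be a power of two and $n=L^2$. Let $\mathsf H$ be the orthogonal $n\times n$ Hadamard matrix, and $\one$ the vector of ones. For diagonal sign matrices $\mathsf Z_1,\dots,\mathsf Z_k$, the Forrelation is
\begin{equation}
\Phi=\frac1n\one^TW\one,\qquad W=\mathsf Z_k\mathsf H\mathsf Z_{k-1}\cdots\mathsf H\mathsf Z_1 .
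\end{equation}
Note that $|\Phi|\le1$. We call the $kn$ diagonal entries the \emph{input signs}.

\emph{Local layers.} Place the $n$ coordinates on an $L\times L$ grid. We factor $W=O_T\cdots O_1$ into orthogonal matrices that couple only adjacent sites.

The matrix $\mathsf H$ is a Hadamard transform of size $L$ along each of the two axes. Each of these has $\log_2L$ stages. Stage $j=0,1,\dots$ applies $2\times2$ transforms to pairs inside consecutive groups of $2^{j+1}$ sites. Any permutation of $p$ sites on a line takes at most $p$ layers of disjoint adjacent swaps~\cite{Knuth}. Bringing the pairs together, transforming and returning them thus takes at most $2^{j+2}+1$ layers. Summing over stages and axes, and padding with identities, $\mathsf H$ takes $10L$ layers.

We write each $\mathsf Z_j$ as a product of $L$ diagonal sign layers, whose entries we call \emph{hidden signs}. Finally we add $L$ identity layers at each end. In total $T=(11k-8)L$.

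\emph{Blocks.} Stack the grids into a block of the cubic lattice. Only one Cartesian component is coupled, and its values in layer $\tau$ form the vector $\mathbf r_\tau$.

In class (a), the layers are $\tau=0,\dots,T$ and the energy is
\begin{equation}
\frac12\sum_{\tau=1}^T|\mathbf r_\tau-O_\tau\mathbf r_{\tau-1}-\gamma a_\tau\one|^2 ,
\end{equation}
with $a_\tau=a_{T+1-\tau}=1$ for $\tau\le L$.

In class (b), the layers are $\tau=1,\dots,T$. The only nonzero blocks of $\bH$ are $\bH_{\tau,\tau-1}=\bH_{\tau-1,\tau}^T=-O_\tau$. The force in layer $\tau$ is $a_\tau\one$, with $a_\tau=a_{T+1-\tau}=\sin(\pi\tau/2)$ for $\tau\le L$, and $\bX^{(i)}$ is the force on atom $i$ alone.

In both classes $a_\tau=0$ in the remaining layers. Inspecting an atom reveals at most two hidden signs.

\emph{Response.} The orthogonal substitution $\mathbf r_\tau=O_\tau\cdots O_1\mathbf y_\tau$ turns the block into $n$ identical chains. Their spectrum lies in $[0,4]$ in class (a) and in $[-2,2]$ in class (b). The source becomes $a_\tau\one$ in the first $L$ layers and $a_\tau W^T\one$ in the last $L$ layers.

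Let $\Delta$ be the $T\times T$ tridiagonal matrix with rows $(-1,2,-1)$, and let $\mathcal G=(\Delta+x^2)^{-1}$. In class (b), $\bX^T\bu$ is the quadratic form of the source with kernel $\mathcal G$. In class (a), with $\nabla$ the difference operator along a chain, $\nabla\nabla^T=\Delta$ and the kernel is
\begin{equation}
\nabla(\nabla^T\nabla+x^2)^{-1}\nabla^T=1-x^2\mathcal G .
\end{equation}
Only the terms that join the two ends depend on the signs. They equal $-2nx^2\beta\Phi$ in class (a) and $2n\beta\Phi$ in class (b), where $\beta=\sum_{\tau\le L}\sum_{\tau'>T-L}a_\tau a_{\tau'}\mathcal G_{\tau\tau'}$. With $2\cosh\kappa=2+x^2$, the Green function for $\tau\le\tau'$ is
\begin{equation}
\mathcal G_{\tau\tau'}=\frac{\sinh(\kappa\tau)\,\sinh[\kappa(T+1-\tau')]}{\sinh\kappa\,\sinh[\kappa(T+1)]},
\end{equation}
and so
\begin{equation}
\beta=\frac{\big[\sum_{\tau\le L}a_\tau\sinh(\kappa\tau)\big]^2}{\sinh\kappa\,\sinh[\kappa(T+1)]}.
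\end{equation}

In class (a), $|\kappa|\asymp|x|\asymp1/\ell$. Choose the largest $L$ with $|\kappa|(T+1)\le1/2$, so that $L\asymp\ell$. Every hyperbolic sine in $\beta$ then equals its argument to a relative error of at most $1/20$. Hence $|\beta|\asymp L^3$ and $|x^2\beta|\asymp L$.

In class (b), $\kappa=i\pi/2+\kappa'$ with $\sinh\kappa'=(\omega+i\omega^2)/2$, so $|\kappa'|\asymp\omega\asymp1/\ell$. Choose the largest $L$ with $|\kappa'|(T+1)\le1/2$, so again $L\asymp\ell$. For odd $\tau$,
\begin{equation}
\sinh(\kappa\tau)=i\sin(\pi\tau/2)\cosh(\kappa'\tau).
\end{equation}
Only odd $\tau$ contribute to $\beta$, and $T+1$ is odd. Each hyperbolic cosine lies within $0.13$ of one, so $|\beta|\asymp L^2$.

A block has $\asymp nL$ atoms. The coefficient of $\Phi$ per atom therefore has modulus $\asymp1$ in class (a) and $\asymp1/\omega$ in class (b). In both classes this is $\asymp S$.

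Now fill the sample with $m\asymp N/\ell^3$ uncoupled blocks, leaving any remaining atoms free. Then
\begin{equation}
\bar t=t_0+t_1\bar\Phi,\qquad|t_1|\asymp S,
\end{equation}
where $\bar\Phi$ is the mean Forrelation of the blocks, and $t_0$, $t_1$ do not depend on the signs. An estimate of $\bar t$ to within $\varepsilon S$ gives $\bar\Phi$ to within some $\varepsilon'\asymp\varepsilon$.

\section{Lower bound on the number of inspected atoms}
\label{app:count}

We use two published theorems. For a Boolean function $f$ defined on part of the cube, let $\mathsf R(f)$ be the least number of input bits that a randomized algorithm must read, in the worst case, to compute $f$ with error probability at most $1/3$.

(i) Let $\delta=2^{-5k}$. Define $f=1$ if $\Phi\ge\delta$ and $f=0$ if $|\Phi|\le\delta/2$. Bansal and Sinha~\cite{Bansal} proved that $\mathsf R(f)$ is at least a universal constant times $k^{-29}[n/\log(kn)]^{1-1/k}$.

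(ii) Ben-David and Blais~\cite{BenDavid} proved that for every nonconstant $f$ there are distributions $\mu_0$ on $f^{-1}(0)$ and $\mu_1$ on $f^{-1}(1)$ such that every decision tree obeys
\begin{equation}
\sum_{\pi}\Big(\sqrt{\mu_1(\pi)}-\sqrt{\mu_0(\pi)}\Big)^2\le A\,\frac{q}{\mathsf R(f)}.\label{BB}
\end{equation}
Here $\pi$ runs over the leaves, $\mu_j(\pi)$ is the probability of reaching $\pi$, and $A$ is universal. The number $q$ is the expected number of bits read under $(\mu_0+\mu_1)/2$.

\emph{From atoms to input signs.} Given the input signs, draw the $L$ hidden signs belonging to each one uniformly, subject to their product. Any $L-1$ of them are independent fair coins. We can thus simulate the algorithm by answering with coins, and reading an input sign only when the last of its $L$ factors is requested. If the algorithm inspects $Q$ atoms, the simulation reads at most $2Q/L$ input signs.

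\emph{Two ensembles.} Set $p=16\varepsilon'/\delta$, and take $\varepsilon_\alpha$ so small that $p\le1/4$. In ensemble $\mathcal P_p$, the inputs of the blocks are drawn independently from $(\frac12+p)\mu_1+(\frac12-p)\mu_0$. Ensemble $\mathcal P_0$ is the case $p=0$. The expectations of $\bar\Phi$ in the two ensembles differ by at least $p\delta/2=8\varepsilon'$.

Take $A_\alpha$ so large that $m\ge3/\varepsilon'^2$. By Chebyshev's inequality, $\bar\Phi$ is within $2\varepsilon'$ of its expectation with probability at least $11/12$. The algorithm's estimate is then within $3\varepsilon'$ of that expectation with probability at least $7/12$.

Consider the record of a simulated run, consisting of its random choices and the input signs it reads. By the above, its distributions under $\mathcal P_0$ and $\mathcal P_p$ are at total variation distance at least $1/6$. By Pinsker's inequality, their relative entropy satisfies $\mathcal D\ge1/18$.

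\emph{Information per sign.} Let $\pi_j$ be the part of block $j$ that has been read, and let $\mu_0(\pi_j)$, $\mu_1(\pi_j)$ be the probabilities of agreeing with it. Put
\begin{equation}
\theta_j=\frac{\mu_1(\pi_j)-\mu_0(\pi_j)}{\mu_1(\pi_j)+\mu_0(\pi_j)} .
\end{equation}
The blocks are independent, so the likelihood ratio of a record under $\mathcal P_p$ to that under $\mathcal P_0$ is $\prod_j(1+2p\theta_j)$. We use $-\ln(1+y)\le-y+y^2$ for $|y|\le1/2$. With $\langle\cdot\rangle$ the average under $\mathcal P_0$, this gives
\begin{equation}
\mathcal D\le\sum_j\big(-2p\langle\theta_j\rangle+4p^2\langle\theta_j^2\rangle\big).
\end{equation}

Fix the random choices and all blocks other than $j$. The reads in block $j$ then form a decision tree with leaves $\pi_j$. Over these leaves the mean of $\theta_j$ is $\frac12\sum(\mu_1-\mu_0)=0$, and the mean of $\theta_j^2$ is
\begin{equation}
\frac12\sum\frac{(\mu_1-\mu_0)^2}{\mu_1+\mu_0}\le\sum\big(\sqrt{\mu_1}-\sqrt{\mu_0}\big)^2 .
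\end{equation}
Apply Eq.~\eqref{BB}, average over what was fixed, and sum over $j$. We find
\begin{equation}
\frac1{18}\le\mathcal D\le\frac{4p^2A}{\mathsf R(f)}\,\frac{2\langle Q\rangle}L .
\end{equation}
Since $p\asymp\varepsilon$, $n=L^2$ and $L\asymp\ell$, theorem (i) shows that $\langle Q\rangle$ is at least a $k$-dependent constant times
\begin{equation}
\frac{\ell}{\varepsilon^2}\Big(\frac{\ell^2}{\log\ell}\Big)^{1-1/k}.
\end{equation}
Because $2/k<\alpha$, this exceeds $c_\alpha\ell^{3-\alpha}/\varepsilon^2$ for a suitable $c_\alpha$. Some system in the ensemble requires at least the average number of inspections, which proves Result 3.

\begin{thebibliography}{99}
\bibitem{Born} M. Born and K. Huang, \emph{Dynamical Theory of Crystal Lattices} (Clarendon, Oxford, 1954).
\bibitem{Lemaitre} A. Lema\^itre and C. Maloney, J. Stat. Phys. \textbf{123}, 415 (2006).
\bibitem{Palyulin} V. V. Palyulin \emph{et al.}, Soft Matter \textbf{14}, 8475 (2018).
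\bibitem{Source} I. Kriuchevskyi, V. V. Palyulin, R. Milkus, R. M. Elder, T. W. Sirk, and A. Zaccone, arXiv:2007.11912.
\bibitem{Weisse} A. Wei{\ss}e, G. Wellein, A. Alvermann, and H. Fehske, Rev. Mod. Phys. \textbf{78}, 275 (2006).
\bibitem{Vaibhav} V. Vaibhav, T. W. Sirk, and A. Zaccone, arXiv:2406.02113.
\bibitem{Singh} A. Singh \emph{et al.}, arXiv:2511.18406.
\bibitem{Lerner} E. Lerner and E. Bouchbinder, arXiv:2605.04986.
\bibitem{Drabold} D. A. Drabold, arXiv:2611.11310.
\bibitem{Haydock} R. Haydock, V. Heine, and M. J. Kelly, J. Phys. C \textbf{5}, 2845 (1972).
\bibitem{Golub} G. H. Golub and G. Meurant, \emph{Matrices, Moments and Quadrature with Applications} (Princeton University Press, 2010).
\bibitem{Bai} Z. Bai and Y. Su, SIAM J. Sci. Comput. \textbf{26}, 1692 (2005).
\bibitem{Huisinga} W. Huisinga, L. Pesce, R. Kosloff, and P. Saalfrank, J. Chem. Phys. \textbf{110}, 5538 (1999).
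\bibitem{Andoni} A. Andoni, R. Krauthgamer, and Y. Pogrow, arXiv:1809.02995.
\bibitem{Gharibian} S. Gharibian and F. Le Gall, in \emph{Proceedings of STOC} (2022).
\bibitem{Sakamoto} K. Sakamoto and K. Fujii, arXiv:2505.10445.
\bibitem{Mourrat} J.-C. Mourrat, arXiv:1609.06674.
\bibitem{Lubich} C. Lubich, Numer. Math. \textbf{52}, 129 (1988).
\bibitem{Hairer} E. Hairer, C. Lubich, and M. Schlichte, SIAM J. Sci. Stat. Comput. \textbf{6}, 532 (1985).
\bibitem{Rhee} C.-H. Rhee and P. W. Glynn, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{AA} S. Aaronson and A. Ambainis, SIAM J. Comput. \textbf{47}, 982 (2018).
\bibitem{Bansal} N. Bansal and M. Sinha, in \emph{Proceedings of STOC} (2021), arXiv:2008.07003.
\bibitem{Feynman} R. P. Feynman, Found. Phys. \textbf{16}, 507 (1986).
\bibitem{Montanaro} A. Montanaro and C. Shao, in \emph{Proceedings of STOC} (2024).
\bibitem{Veselic} K. Veseli\'c, \emph{Damped Oscillations of Linear Systems} (Springer, 2011).
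\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol. 3, Sec. 5.3.4 (odd--even transposition sort).
\bibitem{BenDavid} S. Ben-David and E. Blais, \emph{A new minimax theorem for randomized algorithms}, in \emph{Proceedings of FOCS} (2020), arXiv:2002.10802, Sec. 4.
\end{thebibliography}

\end{document}
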